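\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gen}{\operatorname{gen}}

\title[Modular Valenced Temperley-Lieb Algebras]{Irreducible Modules and Blocks of Modular Valenced Temperley-Lieb Algebras}
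\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible modules of the valenced Temperley-Lieb algebra of every composition, in every mixed characteristic $(\ell,p)$. Their labels are cut out by explicit inequalities on $(\ell,p)$-adic digits, and are counted by products of matrices of size at most three. This removes all restrictions on the composition from Spencer's classification theorems. We then determine the blocks of these algebras and decide whether each block has finite, tame or wild representation type.
\end{abstract}

\maketitle

\section*{Introduction}

When an algebra is truncated by an idempotent, some of its irreducible modules are lost and its blocks may fall apart. We study both effects for the valenced Temperley-Lieb algebras
\[
\TL_\bmu=e^\bmu\cdot\TL_n\cdot e^\bmu,\qquad e^\bmu=e^{\mu_1}\otimes\cdots\otimes e^{\mu_r}.
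\]
Here $\bmu=(\mu_1,\ldots,\mu_r)$ is a composition of $n$ and $e^m$ is the $(\ell,p)$-Jones-Wenzl idempotent of \cite{MS,STWZ}. These algebras are cellular, and we ask four questions about them.
\begin{enumerate}
\item Which cell modules carry a non-zero form, and so label irreducible modules?
\item How many such labels are there?
\item When do two labels lie in the same block?
\item For which blocks can the indecomposable modules be classified?
\end{enumerate}

We answer all four, with no hypothesis on $\bmu$, $\ell$ or $p$. The main result, Theorem~\ref{thm:main}, describes the labels by a few inequalities for each digit. Corollary~\ref{cor:count} counts them. Theorem~\ref{thm:blocks} shows that each block is a single label or is cut out by two congruence classes. Theorem~\ref{thm:type} gives the representation type. In particular, a block is tame exactly when its Cartan matrix is one of three explicit matrices.

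\vspace{1em}\noindent
Flores and Peltola \cite{FP} classified the irreducible modules over $\mathbb C$ when all parts are smaller than $\ell$, and Langlois-R\'emillard and Saint-Aubin \cite{LS} treated seam algebras over $\mathbb C$. The closest work to ours is that of Spencer \cite{Sp}, who found the cell data of every $\TL_\bmu$ in mixed characteristic. He lists the irreducible modules for Eve compositions $(a,1,\ldots,1)$, for two-part Eve compositions, for $(a,1)$, and for $(a,b)$ with $\ell\mid a+1$ and $b\le\ell$ \cite[Sections 7--9]{Sp}. Sutton, Tubbenhauer, Wedrich and Zhu \cite{STWZ} give fusion rules for related families of tilting modules.

Any individual example can be computed by repeatedly subtracting tilting characters; see \cite[Section 9G]{Tub} for a recent account. Our criterion decides whether a label occurs without computing any multiplicity. The idea of treating tensor products for $\SL_2$ one digit at a time, using Donkin's formula \cite{Don}, is taken from Doty and Henke \cite{DH}; see also \cite{BEO,Dec}. The additional point here is that, apart from one exception in characteristic two, only the largest carry from one digit to the next matters, and this carry has a closed form. At the leading digit we meet the known polygon inequalities for the Verlinde ring \cite{Bis,RW}.

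A presentation of the whole tilting category by a quiver with relations is given in \cite{TW,STWZ}. Some special cases of Theorem~\ref{thm:type} are known through higher Verlinde categories: $\mathrm{Ver}_8^+$ is tame \cite{AAMM}, and $\mathrm{Ver}_{p^n}$ is wild for large $n$ \cite{BEPW}.

\vspace{1em}
Section~\ref{sec:notation} fixes notation and states the facts about tilting modules that we use. Section~\ref{sec:digit} solves the problem for one digit, and Section~\ref{sec:irr} assembles the digits. Blocks are the subject of Section~\ref{sec:blocks} and representation type that of Section~\ref{sec:type}. We end with open problems in Section~\ref{sec:further}.

\section{Notation for Digits and Tilting Modules}\label{sec:notation}

\subsection{Parameters and Digits}
Let $k$ be an algebraically closed field of characteristic $p$, let the loop parameter be $-q-q^{-1}$, and let $\ell\ge2$ be minimal with $[\ell]_q=0$. We assume $\ell<\infty$, since otherwise every $\TL_\bmu$ is semisimple. Cellular algebras are split, so our results on labels and blocks also hold over fields that are not algebraically closed. In characteristic zero, all numerical formulae are to be read with $p$ replaced by a prime that is large compared with $n$. The relevant characters do not depend on this choice.

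Put $p_0=\ell$, $p_i=p$ for $i\ge1$, and $p^{(i)}=p_0\cdots p_{i-1}$. The \emph{digits} of $d\ge0$ are given by $d=\sum_i d_ip^{(i)}$ with $0\le d_i<p_i$.

\begin{definition}
Let $m\ge0$ and let $a_0,\ldots,a_h$ be the digits of $m+1$, with $a_h\ne0$. We call $h$ the \emph{height} of $m$. The \emph{generation} $\gen(m)$ is the number of non-zero $a_i$ with $i<h$, and $m$ is \emph{Eve} if $\gen(m)=0$. Set
\[
\supp m=\{a_hp^{(h)}\pm a_{h-1}p^{(h-1)}\pm\cdots\pm a_0-1\},
\qquad
t_i(m)=\begin{cases}p_i-1+a_i&i<h,\\ a_h-1&i=h,\\ 0&i>h.\end{cases}
\]
\end{definition}

We have $m=\sum_i t_i(m)p^{(i)}$, and we write $m^{[i]}=\sum_{j\ge i}t_j(m)p^{(j)}/p^{(i)}$. For $i\le h$ this equals $\lfloor (m+1)/p^{(i)}\rfloor-1$. Note that $m-2\in\supp m$ forces $a_0=1$, and hence $p_0\mid m$.

\subsection{Tilting Modules}
Let $T(m)=T_0(m)$ be the indecomposable tilting module of highest weight $m$ for Lusztig's quantum $\mathfrak{sl}_2$. For $i\ge1$, let $T_i(m)$ be the corresponding module for $\SL_2$, where $q=\pm1$ and $\ell=p$. We drop the index when it is clear. The trivial and natural modules are $\one$ and $V$, and $\chi_y=\zeta^y+\zeta^{y-2}+\cdots+\zeta^{-y}$ is the character of the Weyl module $\Delta(y)$. We use the following standard facts.

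\begin{itemize}
\item[(T1)] $\TL_\bmu\simeq\End(T(\mu_1)\otimes\cdots\otimes T(\mu_r))$, and $m$ labels an irreducible module iff $T(m)$ is a summand of this tensor product \cite[Proposition 2.20]{STWZ}, \cite{AST}.
\item[(T2)] Tilting modules are closed under tensor products and are determined by their characters. The character of $T(m)$ is $\sum_{y\in\supp m}\chi_y$ \cite[Proposition 3.3]{STWZ}. For tilting modules, $\dim\Hom(X,Y)=\sum_y(X:\Delta(y))(Y:\Delta(y))$. If $y\in\supp m$, then some composite $T(m)\to T(y)\to T(m)$ is non-zero \cite{AST}.
\item[(T3)] The Frobenius twist $X\mapsto X^\Fr$, from index $i+1$ to index $i$, is a fully faithful tensor functor that multiplies weights by $p_i$ and sends $V$ to a simple module. With $Q_a=T_i(p_i-1+a)$ for $0\le a<p_i$,
\[
T_i(p_i-1+a+p_iy)\simeq Q_a\otimes T_{i+1}(y)^\Fr .
\]
See \cite{Don,And} and \cite[Section 1.2]{Dec}.
\end{itemize}

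We write $\Sigma_\bmu$ for the set of labels of irreducible $\TL_\bmu$-modules. It is denoted $(\Lambda_\bmu)_0$ in \cite{Sp}.

\section{Fusion in a Single Digit}\label{sec:digit}

Fix a base $b\ge2$. A \emph{column} $\tau$ is a finite multiset of integers in $[0,2b-2]$. We list it as $\tau_1\ge\tau_2\ge\cdots$, padding with zeros, and put $|\tau|=\sum_j\tau_j$ and $s=|\tau|-\tau_1-\tau_2$.

\subsection{The Polygon Inequalities}
For $K\ge0$ and a set $S$ of indices, let $w_S=\sum_{j\in S}(K-\tau_j)+\sum_{j\notin S}\tau_j$. If $\tau_1\le K$, let $F_K(\tau)$ be the set of integers $y\in[0,K]$ with $y\equiv_2|\tau|$ and
\begin{equation}\label{eq:polygon}
K-\min_{|S|\text{ odd}}w_S\;\le\; y\;\le\;\min_{|S|\text{ even}}w_S .
\end{equation}
If $\tau_1>K$, put $F_K(\tau)=\emptyset$. One of the two minima is attained at $S=\{j:\tau_j>K/2\}$. The other is attained by adding or removing one index $j$ with $\tau_j$ nearest to $K/2$.

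The next lemma is known \cite{Bis,RW}. We include its short proof.

\begin{lemma}\label{lem:polygon}
If $\tau_1\le K$, then modulo $\chi_{K+1}$ the product $\prod_j\chi_{\tau_j}$ is a combination of the $\chi_y$ with $y\in F_K(\tau)$, and all the coefficients are positive.
\end{lemma}

\begin{proof}
Modulo $\chi_{K+1}$, the elements $\chi_0,\ldots,\chi_K$ form a basis. The coefficient of $\chi_{y'}$ in $\chi_y\chi_t$ is one if $y\equiv_2y'+t$ and
\[
|y'-t|\le y\le\min(y'+t,\,2K-y'-t),
\]
and zero otherwise. Let $L$ and $U$ be the two bounds in \eqref{eq:polygon}. Appending an entry $t$ changes them to $L'=\max(L-t,t-U)$ and $U'=\min(U+t,2K-L-t)$. By induction $[L,U]$ is non-empty. The displayed interval is non-empty and lies in $[0,K]$, and for $y'\equiv_2|\tau|+t$ all endpoints have the parity of $|\tau|$. The two intervals meet iff $L'\le y'\le U'$.
\end{proof}

\subsection{Admissible Weights}

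\begin{definition}
An integer $M\equiv_2|\tau|$ is \emph{admissible} for $\tau$ in base $b$ if
\begin{itemize}
\item[(A1)] $\max(b-1,\ \tau_1-\tau_2-s)\le M\le|\tau|$;
\item[(A2)] if $M\le2b-2$, then $M+\tau_1+\min(\tau_2,\,2b-2-\tau_2)-s\le4b-4$;
\item[(A3)] if $2b-1\le M\le3b-2$, then $M+\tau_1+\tau_2-s\le6b-4$.
\end{itemize}
\end{definition}

If $\tau_1\le b-1$, or if $M\ge3b-1$, these conditions say only that $b-1\le M\le|\tau|$.

Put $\sigma_0=1$ and $\sigma_a=\zeta^a+\zeta^{-a}$ for $a>0$. Define $\theta_y=\chi_y$ for $y\le b-2$, and
\[
\theta_{b-1+a+bc}=\chi_{b-1}\,\sigma_a\,\chi_c(\zeta^b)\qquad(0\le a<b,\ c\ge0).
\]
These are the tilting characters over $\mathbb C$ with $\ell=b$, so they form a basis with non-negative structure constants. For $b\le t\le2b-2$ we have $\theta_t=\chi_t+\chi_{2b-2-t}$. Write $\theta_\tau=\prod_j\theta_{\tau_j}$.

\begin{lemma}\label{lem:admissible}
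For $M\ge b-1$, the element $\theta_M$ occurs in $\theta_\tau$ iff $M$ is admissible for $\tau$.
\end{lemma}

\begin{proof}
We may assume $M\equiv_2|\tau|$. Write $M=b-1+w$, let $jb$ be the least multiple of $b$ exceeding $w$, and put $w'=2jb-w$.

If $G=\sum_uG_u\zeta^u$ is symmetric, then the coefficient of $\theta_M$ in $\chi_{b-1}G$ is $G_w-G_{w'}$. To see this, take $G=\sigma_a\chi_c(\zeta^b)$. This is the sum of the $\zeta^u$ with $u\equiv cb\pm a\pmod{2b}$ and $|u|\le cb+a$. Since $w'$ is the next integer after $w$ that is congruent to $\pm w$ modulo $2b$, the difference is one for $w=cb+a$ and zero otherwise.

{\bf Case $\tau_1\ge b-1$.}
Write $\tau_1=b-1+a$, so that $\theta_\tau=\chi_{b-1}\sigma_aH$ with $H=\prod_{i\ge2}\theta_{\tau_i}$. Let $\mathcal H$ be the set of $y$ such that $\chi_y$ occurs in $H$. By the Clebsch-Gordan rule, $\mathcal H$ has maximum $\tau_2+s$ and contains every non-negative integer of that parity in
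\[
E=[\tau_2-s,\ \tau_2+s].
\]
It has further elements only if $\tau_2\ge b$, and these lie within distance $s$ of $2b-2-\tau_2$.

The coefficient of $\theta_M$ is $(H_{|w-a|}-H_{w'-a})+(H_{w+a}-H_{w'+a})$, with only one bracket when $a=0$. We have $|w-a|<w'-a$, and $H_u-H_{u+2}$ is the coefficient of $\chi_u$ in $H$ for $u\ge0$. Hence $\theta_M$ occurs iff $\mathcal H$ meets
\[
I=[\,|w-a|,\ w'-a-2\,]\qquad\text{or}\qquad J=[\,w+a,\ w'+a-2\,].
\]
All endpoints have the parity of $\mathcal H$. Condition (A1) says $|w-a|\le\tau_2+s$, so it is necessary, and we now assume it. Then $E$ meets $I$ iff $\tau_2-s\le w'-a-2$, that is, iff
\begin{equation}\label{eq:star}
M+\tau_1+\tau_2-s\le2(j+1)b-4 .
\end{equation}
This is automatic for $j\ge3$, is (A3) for $j=2$, and implies (A2) for $j=1$. So if it holds, then $\theta_M$ occurs and $M$ is admissible.

Suppose that \eqref{eq:star} fails. Then $j\le2$ and $\tau_2-s\ge2jb-w-a$, whence
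\[
\tau_2+s\le w+a+2(\tau_2-jb).
\]
There are three possibilities.
\begin{itemize}
\item If $j=2$, then (A3) fails and $E$ misses $J$. Any further element of $\mathcal H$ is at most $2b-2-\tau_2+s\le w+a-2b-2<w-a$. So $\theta_M$ does not occur.
\item If $j=1$ and $\tau_2<b$, then (A2) fails, $E$ misses $J$, and $\mathcal H\subseteq E$. So $\theta_M$ does not occur.
\item If $j=1$ and $\tau_2\ge b$, then (A2) says $w+a\le\tau_2+s$. If this holds, then $E$ meets $J$, because $\tau_2\le b-1+a\le w'+a-2$. If it fails, then $\mathcal H$ misses $J$. It also misses $I$, since its elements outside $E$ are at least $2b-2-\tau_2-s>w'-a-2$.
\end{itemize}

{\bf Case $\tau_1\le b-2$.}
We must show that every $M\le|\tau|$ occurs. If $\tau_1+\tau_2\le b-1$, then $\theta_{\tau_1}\theta_{\tau_2}$ contains $\theta_{\tau_1+\tau_2}$, and we use induction on the number of non-zero entries. Otherwise put $t=\tau_1+\tau_2-b+1$. Then $\theta_{\tau_1}\theta_{\tau_2}-\theta_{b-1}\theta_t$ is a sum of terms $\theta_y$ with $y\le b-2$. We may therefore replace $\tau_1,\tau_2$ by $b-1,t$ and apply the first case.
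\end{proof}

\subsection{Carries}
Let $\xi=\zeta^b+\zeta^{-b}$. For $0\le x<b$, define $a(x)$ and the \emph{carry} $c(x)$ by
\[
|\tau|-2x=b-1+a(x)+b\,c(x),\qquad 0\le a(x)<b.
\]
For use in characteristic two, put
\[
F_b^*(\tau)=\begin{cases}F_{2b-2}(\tau)&\tau_1<b,\\ F_{2b-2}(\tau)\cup\big(2b-2-F_{2b-2}(\tau)\big)&\tau_1\ge b.\end{cases}
\]

\begin{lemma}\label{lem:carry}
There are positive integers $\nu_y$ and polynomials $f_x$ with non-negative integer coefficients such that
\begin{equation}\label{eq:carry}
\theta_\tau=\sum_{y\in F_{b-2}(\tau)}\nu_y\chi_y+\sum_{x=0}^{b-1}\theta_{b-1+a(x)}\,f_x(\xi),
\end{equation}
where every exponent in $f_x$ has the parity of $c(x)$. Moreover:
\begin{enumerate}
\item[(i)] If $|\tau|-2x$ is admissible, then $f_x$ has degree $c(x)$. Otherwise $f_x=0$.
\item[(ii)] If $c(x)$ is even, then $f_x(0)\ne0$ iff $b-1+a(x)\in F_b^*(\tau)$.
\end{enumerate}
\end{lemma}

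\begin{proof}
The $\chi_y$ with $y\le b-2$ and the $\theta_{b-1+a}\xi^c$ form a basis of the symmetric Laurent polynomials. Expand $\theta_\tau$ in this basis and group the terms of the second kind by their degree modulo $2b$. Reducing modulo $\chi_{b-1}$ and using Lemma~\ref{lem:polygon} identifies the first sum.

For non-negativity, consider first a product $\theta_t\theta_{t'}$ with $2b-2\ge t\ge t'$. Its degree is at most $4b-4$. For $b-1\le M\le2b-2$ we have $\theta_{M+2b}+\theta_M=\theta_M\xi^2$. So it suffices to show that $\theta_M$ occurs at least as often as $\theta_{M+2b}$. The latter occurs at most once, because $\chi_{M+2b}$ can only come from $\chi_t\chi_{t'}$. If it occurs, then $M+2b\le t+t'$, so $t'>b$ and $M+t+(2b-2-t')\le2t-2$. Thus $M$ is admissible for $(t,t')$, and $\theta_M$ occurs. The general case follows by induction on the number of factors, since $\theta_t\theta_{b-1+a}$ has no terms of the first kind.

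The degree of $f_x$ is at most $c(x)$. If $c(x)\ge0$, its coefficient of $\xi^{c(x)}$ is the coefficient of $\theta_{|\tau|-2x}$ in $\theta_\tau$. If $|\tau|-2x$ is not admissible, then $c(x)\le1$, so $f_x$ has no lower terms. Now (i) follows from Lemma~\ref{lem:admissible}.

For (ii), put $K=2b-2$ and reduce modulo $\chi_{K+1}=\chi_{b-1}\xi$. Then $f_x(0)$ is the coefficient of $\chi_{b-1+a(x)}$. In this quotient $\chi_K\chi_y=\chi_{K-y}$, so $\chi_K^2=1$ and $\theta_t=(1+\chi_K)\chi_t$ for $t\ge b$. Apply Lemma~\ref{lem:polygon}.
\end{proof}

\section{Irreducible Modules for Arbitrary Compositions}\label{sec:irr}

Fix a composition $\bmu$ of $n$. For $i,c\ge0$, set
\[
\tau^i(c)=\big(t_i(\mu_1),\ldots,t_i(\mu_r),\underbrace{1,\ldots,1}_{c}\big),\qquad
W_i(c)=V^{\otimes c}\otimes\bigotimes_{j=1}^rT_i\big(\mu_j^{[i]}\big).
\]
Thus $\tau^i(c)$ is a column in base $p_i$, and $\TL_\bmu\simeq\End(W_0(0))$.

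\begin{proposition}\label{prop:step}
Let $b=p_i$ and $\tau=\tau^i(c)$. Up to isomorphism, the indecomposable summands of $W_i(c)$ are the $T_i(y)$ with $y\in F_{b-2}(\tau)$, together with one \emph{family} for each $0\le x<b$ such that $|\tau|-2x$ is admissible. The family of $x$ consists of the modules $Q_{a(x)}\otimes X^\Fr$, where either
\begin{enumerate}
\item[(i)] $X$ is an indecomposable summand of $W_{i+1}(c(x))$, or
\item[(ii)] $X=\one$, $p=2$, $W_{i+1}(0)=\one$ and $f_x(0)\ne0$.
\end{enumerate}
If $N$ is the highest weight of $W_i(c)$, then the highest weights in this family are congruent to $N-2x$ modulo $2b$, and the largest equals $N-2x$.
\end{proposition}

\begin{proof}
By (T3), the character of $W_i(c)$ is $\theta_\tau$ times that of $W_{i+1}(0)^\Fr$. If $F_{b-2}(\tau)\ne\emptyset$, then no part has height above $i$, so $W_{i+1}(0)=\one$. Hence \eqref{eq:carry} gives
\begin{equation}\label{eq:step}
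W_i(c)\simeq\bigoplus_{y\in F_{b-2}(\tau)}T_i(y)^{\oplus\nu_y}\oplus\bigoplus_xQ_{a(x)}\otimes\big(f_x(V)\otimes W_{i+1}(0)\big)^\Fr .
\end{equation}
For admissible $|\tau|-2x$, the module in brackets is a sum of modules $W_{i+1}(c')$ with $c'\le c(x)$ and $c'\equiv_2c(x)$, and the value $c'=c(x)$ occurs.

If $p\ne2$, then $\one$ is a summand of $V^{\otimes2}$, so $W_{i+1}(c')$ is a summand of $W_{i+1}(c'+2)$. If $p=2$, the same holds whenever $W_{i+1}(c')\ne\one$. Indeed, in base two $Q_0=V$ and $Q_1=V^{\otimes2}$, so such a module has the form $V\otimes Z$ by (T3), and $V$ is a summand of $V^{\otimes3}$. The remaining possibility is (ii). The statement about weights follows from \eqref{eq:step}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\bmu$ be any composition of $n$. Let $m=n-2d\ge0$ with $d\ge0$, let $h$ be the height of $m$, and let $d_0,d_1,\ldots$ be the digits of $d$. Put
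\begin{equation}\label{eq:ci}
c_i=\left\lfloor\frac{1+\sum_{j=1}^r\sum_{u<i}t_u(\mu_j)p^{(u)}-2\,(d\bmod p^{(i)})}{p^{(i)}}\right\rfloor-1 .
\end{equation}
Then $m$ labels an irreducible $\TL_\bmu$-module iff both of the following hold.
\begin{enumerate}
\item[(1)] For $i=0,\ldots,h-1$, the integer $|\tau^i(c_i)|-2d_i$ is admissible for $\tau^i(c_i)$ in base $p_i$.
\item[(2)] $t_h(m)\in F_{p_h-2}(\tau^h(c_h))$.
\end{enumerate}
When $p=2$ and $h\ge1$, condition (2) is replaced by:
\begin{enumerate}
\item[(2$'$)] No part of $\bmu$ has height greater than $h$, and if $h=1$ then $m\in F^*_\ell(\bmu)$.
\end{enumerate}
\end{theorem}

Here $c_0=0$, and admissibility at place $i$ gives $c_{i+1}\ge0$. So the conditions make sense when read in order. Checking them takes $O(r\log n)$ arithmetic operations, uniformly in $\ell$ and $p$.

\begin{proof}
Formula \eqref{eq:ci} gives $c_{i+1}=\lfloor(|\tau^i(c_i)|-2d_i+1)/p_i\rfloor-1$. So $c_{i+1}$ is the carry $c(d_i)$ of the column $\tau^i(c_i)$. Let $N_i=c_i+\sum_j\mu_j^{[i]}$, which is the highest weight of $W_i(c_i)$. Then
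\[
N_i-2d_i=p_i-1+a(d_i)+p_iN_{i+1}.
\]
Comparing this with $m^{[i]}=t_i(m)+p_im^{[i+1]}$, we find inductively that
\[
m^{[i]}=N_i-2\lfloor d/p^{(i)}\rfloor\quad(i\le h),\qquad t_i(m)=p_i-1+a(d_i)\quad(i<h).
\]

Let $i<h$. Then $m^{[i]}\ge p_i-1$, so $T_i(m^{[i]})$ can occur in $W_i(c_i)$ only in the family of $x=d_i$. Unless $p=2$ and $i=h-1$, case (ii) of Proposition~\ref{prop:step} is irrelevant. So $T_i(m^{[i]})$ occurs iff admissibility holds at place $i$ and $T_{i+1}(m^{[i+1]})$ is a summand of $W_{i+1}(c_{i+1})$. At place $h$ we have $m^{[h]}=t_h(m)\le p_h-2$, and the proposition gives (2).

Now let $p=2$ and $i=h-1$, so that $m^{[h]}=0$. Every non-trivial indecomposable tilting $\SL_2$-module has character divisible by $\chi_1$. Hence, by \eqref{eq:step}, $T_i(m^{[i]})$ occurs iff $W_h(0)=\one$ and $f_{d_i}(0)\ne0$. The first condition says that no part has height above $h$, and it makes $c_h=N_h$ even. For $h=1$, the second is described by Lemma~\ref{lem:carry}(ii). For $h\ge2$, it is equivalent to admissibility. Indeed, the base is two, $\theta_\tau=\chi_1^{|\tau|}$, and a positive power of $\chi_1$ is congruent modulo $\chi_3$ to a positive multiple of $\theta_1$ or $\theta_2$.
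\end{proof}

For Eve compositions, where all the idempotents are classical Jones-Wenzl projectors, the criterion becomes shorter.

\begin{corollary}
If every part of $\bmu$ is Eve, then condition (1) is equivalent to
\[
2\,(d\bmod p^{(i)})+p^{(i)}-1\le\sum_{j=1}^r\min(\mu_j,\,p^{(i)}-1)\qquad\text{for }1\le i\le h.
\]
\end{corollary}

\begin{proof}
Here $t_u(\mu_j)\le p_u-1$, so admissibility at place $i-1$ means $c_i\ge0$. Also $\sum_{u<i}t_u(\mu_j)p^{(u)}=\min(\mu_j,p^{(i)}-1)$.
\end{proof}

To count labels, let $R_i(c,c')$ be the number of $0\le x<p_i$ for which $|\tau^i(c)|-2x$ is admissible with carry $c'$. Let $z_h(c)=|F_{p_h-2}(\tau^h(c))|$. Both numbers count the terms of an arithmetic progression between explicit bounds.

\begin{corollary}\label{cor:count}
If $p\ne2$, the number of irreducible $\TL_\bmu$-modules is
\[
\sum_{h\ge0}\ \sum_{c\ge0}\,(R_0R_1\cdots R_{h-1})(0,c)\;z_h(c).
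\]
At most three carries contribute at each place, whatever the number of parts.

If $p=2$, the term $h=1$ is replaced by $|F^*_\ell(\bmu)\cap[\ell-1,2\ell-2]|$. For $h\ge2$, take $z_h(c)=1$ if $c$ is even and no part has height above $h$, and $z_h(c)=0$ otherwise.
\end{corollary}

\begin{proof}
By the proof of Theorem~\ref{thm:main}, the labels of height $h$ correspond bijectively to the sequences $(d_0,\ldots,d_{h-1},t_h(m))$ satisfying its conditions, with $t_h(m)\equiv_2N_h$. As $d$ varies, the numerator in \eqref{eq:ci} ranges over an interval of length less than $2p^{(i)}$. So $c_i$ takes at most three values.
\end{proof}

\begin{example}\label{eg:13}
Let $\ell=p=5$ and $\bmu=(13,13)$, so $\tau^0(0)=(8,8)$. Of the weights $16,14,12,10,8$, only $12$ fails to be admissible. The other four have carries $2,2,1,0$, and $W_1(c)=V^{\otimes(c+2)}$. Hence
\[
\Sigma_\bmu=\{26,16,6\}\cup\{24,14,4\}\cup\{20,10\}\cup\{18,8\}.
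\]
The form vanishes on the cell modules indexed by $0$, $2$, $12$ and $22$.
\end{example}

\section{Blocks}\label{sec:blocks}

Call two distinct indecomposable tilting modules \emph{adjacent} if there is a non-zero map between them, that is, if their supports meet. The blocks of $\TL_\bmu$ are the connected components of the resulting graph on $\Sigma_\bmu$.

\subsection{Adjacency and the Frobenius Twist}
Fix a place $i$ and put $b=p_i$. The Weyl factors of $T_i(y)$ have highest weights congruent to $y$ or $-2-y$ modulo $2b$. So the weights in a connected set lie in the classes $b-1\pm a$ modulo $2b$ for some $0\le a\le b$.

Suppose $0<a<b$. By (T3), the modules with such weights are $T_i(b-1-a)$, which we call the \emph{foot}, and the modules
\[
\widehat X=\begin{cases}Q_a\otimes X^\Fr&X\text{ has even highest weight},\\ Q_{b-a}\otimes X^\Fr&X\text{ has odd highest weight},\end{cases}
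\]
where $X$ runs over the indecomposable tilting $\SL_2$-modules. Let $D=k[z]/(z^2)$. By (T2), $\End(Q_0)=k$ and $\End(Q_a)\simeq D$ for $a>0$.

\begin{lemma}\label{lem:hom}
Let $X$ and $Y$ be indecomposable tilting $\SL_2$-modules.
\begin{enumerate}
\item[(i)] If they have the same parity and $0\le a<b$, then tensor product gives an isomorphism $\End(Q_a)\otimes\Hom(X,Y)\to\Hom(Q_a\otimes X^\Fr,Q_a\otimes Y^\Fr)$.
\item[(ii)] If they have opposite parities, then $\dim\Hom(\widehat X,\widehat Y)=\dim\Hom(V\otimes X,Y)$.
\item[(iii)] The foot is adjacent to $\widehat X$ iff $\Delta(0)$ is a factor of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map in (i) is injective. Each factor $\Delta(y)$ of $X$ contributes the factors $\Delta(b(y+1)\pm a-1)$ to $Q_a\otimes X^\Fr$, with a single factor if $a=0$. All three statements now follow by counting common factors as in (T2).
\end{proof}

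Iterating (i) recovers the known isomorphism $\End(T(m))\simeq D^{\otimes\gen(m)}$ of \cite{TW,STWZ}.

\begin{lemma}\label{lem:connected}
Let $W$ be a tensor product of indecomposable tilting $\SL_2$-modules. As $X$ runs over the indecomposable summands of $W\oplus(V\otimes W)$, the modules $\widehat X$ form a connected set.
\end{lemma}

\begin{proof}
Suppose $W=W'\oplus W''$, where the highest weights of the Weyl factors of $W'$ all differ by more than two from those of $W''$. We claim that $W'$ or $W''$ is zero. In characteristic zero this is the Clebsch-Gordan rule.

Otherwise write $W=X_1\otimes\cdots\otimes X_u$. Tilting modules and the maps between them lift to a complete discrete valuation ring of characteristic zero with residue field $k$ \cite[II.E]{Jan}. Lift each $X_j$, and lift the projection onto $W'$ to an idempotent $\pi$. Over the fraction field, $\pi$ is the projection onto a sum of isotypic components. Each simple $\SL_2^u$-summand of the lifted module restricts to the diagonal $\SL_2$ with highest weights forming a progression of step two. So $\pi$ acts on each such summand as $0$ or $1$, and therefore commutes with $\SL_2^u$. Its reduction is an idempotent in $\End_{\SL_2^u}(W)=\bigotimes_j\End(X_j)$, which is local. This proves the claim.

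Now suppose that summands $X,X'$ of $W$ have Weyl factors whose highest weights differ by at most two. Then $V\otimes X$ and $V\otimes X'$ share a Weyl factor. Let $Y$ be an indecomposable summand of $V\otimes X$ containing it. By Lemma~\ref{lem:hom}(ii), $\widehat Y$ is adjacent to both $\widehat X$ and $\widehat{X'}$. By the claim, all summands of $W$ thus lie in one component. Every summand of $V\otimes W$ is joined to one of them, again by Lemma~\ref{lem:hom}(ii).
\end{proof}

\subsection{The Block of a Label}

\begin{definition}
Let $m\in\Sigma_\bmu$ and let $a_0,a_1,\ldots$ be the digits of $m+1$. A place $i$ is \emph{mixing} for $m$ if $a_i\ne0$ and $\Sigma_\bmu$ contains the largest integer $m'\le n$ with
\[
m'\equiv m-2a_ip^{(i)}\pmod{2p^{(i+1)}}.
\]
\end{definition}

Each place is tested by a single application of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:blocks}
Let $m\in\Sigma_\bmu$. If no place is mixing for $m$, then $m$ is the only label in its block, which is Morita equivalent to $D^{\otimes\gen(m)}$. Otherwise let $i$ be the least mixing place. Then the labels in the block of $m$ are
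\[
\big\{m'\in\Sigma_\bmu\;:\;m'\equiv m\ \text{ or }\ m'\equiv m-2a_ip^{(i)}\pmod{2p^{(i+1)}}\big\}.
\]
The block is Morita equivalent to $D^{\otimes g}\otimes\End\big(\bigoplus_{m'}T_i(m'^{[i]})\big)$, where $m'$ runs over these labels and $g$ is the number of non-zero $a_j$ with $j<i$.
\end{theorem}

\begin{proof}
Keep the notation of Theorem~\ref{thm:main}. For $i\le h$ with no mixing place below $i$, we prove the following by induction.

The set $\Sigma^i=\{m'\in\Sigma_\bmu:m'\equiv m\bmod2p^{(i)}\}$ is a union of blocks, with largest element $n-2(d\bmod p^{(i)})$. Its elements have height at least $i$. The map $m'\mapsto T_i(m'^{[i]})$ identifies its graph with the graph on the summands of $W_i(c_i)$. The latter may have to be enlarged by $\one$ when $p=2$, $i\ge1$ and $W_i(c_i)$ is a positive even power of $V$.

This is clear for $i=0$. Assume it at place $i$.

Suppose first that the enlargement occurs. The modules are then $T_i(0),T_i(2),\ldots,T_i(c_i)$, by Theorem~\ref{thm:main} for $(1,\ldots,1)$ with $\ell=p=2$. Consecutive ones are adjacent, so $\Sigma^i$ is a block. Also $a_i=1$ and $i$ is mixing, and the two classes in the statement together make up $\Sigma^i$.

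Otherwise apply Proposition~\ref{prop:step} with $b=p_i$ and $\tau=\tau^i(c_i)$. Let $\mathcal C$ be the set of summands of $W_i(c_i)$ whose highest weight is congruent modulo $2b$ to $m^{[i]}$ or to $m^{[i]}-2a_i\equiv-2-m^{[i]}$. It is a union of components. If $a_i=0$, it is a single family. If $a_i\ne0$, it consists of at most two families and possibly the foot.

{\bf Case 1: one family and no foot.}
Then $i<h$ and $i$ is not mixing. Proposition~\ref{prop:step} and Lemma~\ref{lem:hom}(i) give the inductive statement at $i+1$.

{\bf Case 2: two families.}
Their carries have opposite parities and differ by at most two, so they are $c$ and $c+1$ for some $c$. Lemma~\ref{lem:connected}, applied to $W_{i+1}(c)$, connects all members arising from Proposition~\ref{prop:step}(i).

If $\widehat\one$ arises from (ii), or if the foot is present, then $W_{i+1}(0)=\one$. An odd power of $V$ has $V$ as a summand, and $\widehat V$ is adjacent to $\widehat\one$. An even power of $V$ has a factor $\Delta(0)$, which connects the foot. So $\mathcal C$ is connected. Each family contains the largest possible weight in its class, so $i$ is mixing.

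{\bf Case 3: the foot $T_i(b-1-a)$ and at most one family.}
All entries of $\tau$ are at most $b-2$ and $W_{i+1}(0)=\one$. So every $M\equiv_2|\tau|$ in $[b-1,|\tau|]$ is admissible, and hence $|\tau|<3b-1-a$. If $|\tau|\ge b-1+a$, then $\mathcal C$ consists of the foot and $Q_a$. These are adjacent and $i$ is mixing. If $|\tau|<b-1+a$, then $\mathcal C$ is the foot alone, $i=h$, and no place is mixing.

This identifies the labels in the block. The Morita equivalences follow by repeated use of Lemma~\ref{lem:hom}(i).
\end{proof}

\begin{example}
In Example~\ref{eg:13}, the set $\{8,10,18,20\}$ is a block and each of the other six labels is alone in its block. In particular $6$, $16$ and $26$ are separated, although they lie in one block of $\TL_{26}$.
\end{example}

\section{Representation Type}\label{sec:type}

We first need to know how the maps in Lemma~\ref{lem:hom}(ii) compose. The result is a form of the zigzag relations of \cite{TW,STWZ}, which we derive directly.

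Fix duality maps $\mathrm{coev}:\one\to V\otimes V$ and $\mathrm{ev}:V\otimes V\to\one$. For $f:V\otimes X\to Y$, let $f^\vee=(1\otimes f)(\mathrm{coev}\otimes1):X\to V\otimes Y$. We omit the twist from the notation for morphisms.

\begin{lemma}\label{lem:compose}
Let $0<a<b$, and let $X,Y$ have opposite parities. There are isomorphisms $f\mapsto\hat f$ from $\Hom(V\otimes X,Y)$ to $\Hom(\widehat X,\widehat Y)$, and generators $z$ of the radicals of $\End(Q_a)$ and $\End(Q_{b-a})$, such that
\[
\hat g\hat f=z\otimes(g\circ f^\vee)\qquad\text{for all }g:V\otimes Y\to X.
\]
Moreover $z\otimes1$ annihilates $\hat f$ on either side.
\end{lemma}

\begin{proof}
Write $\{Q,Q'\}=\{Q_a,Q_{b-a}\}$ with $\widehat X=Q\otimes X^\Fr$. Choose non-zero maps $\alpha:Q\to Q'\otimes V^\Fr$ and $\beta:Q'\to Q\otimes V^\Fr$. Each spans its Hom space. Put $\hat f=(1\otimes f)(\alpha\otimes1)$, and define $\hat g$ in the same way using $\beta$. The map $Q'^*\otimes Q\to V^\Fr$ adjoint to $\alpha$ is surjective, because $V^\Fr$ is simple. So $f\mapsto\hat f$ is injective, and it is bijective by Lemma~\ref{lem:hom}(ii).

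By Lemma~\ref{lem:hom}(i), $(\beta\otimes1)\alpha=z\otimes\mathrm{coev}$ for some $z\in\End(Q)$. This gives the formula for $\hat g\hat f$. It also shows that $z\otimes1_{V^\Fr}$ is the composite of $(1\otimes\mathrm{ev})(\alpha\otimes1)$ and $\beta$:
\[
Q\otimes V^\Fr\longrightarrow Q'\longrightarrow Q\otimes V^\Fr.
\]
Both maps span their Hom spaces, so the composite is non-zero by (T2). It is not invertible, so $z$ generates the radical. The argument for $Q'$ is symmetric. Finally, a nilpotent operator on a one-dimensional space is zero, so the maps $z$ annihilate $\alpha$ and $\beta$.
\end{proof}

We use ``tame'' to mean tame of infinite type, and we quote the following results.
\begin{itemize}
\item[(R1)] If a quotient or an idempotent truncation of $A$ is wild, or of infinite type, then so is $A$. An algebra is wild if its separated quiver has a component that is neither Dynkin nor Euclidean.
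\item[(R2)] Special biserial algebras are not wild, and they have finite type if they have finitely many strings \cite{WW,BR}.
\item[(R3)] An algebra with a non-wild degeneration is not wild \cite{Gei}.
\item[(R4)] Finite full subcategories of a Galois covering of a non-wild algebra are not wild \cite{DS}. The Tits form of a non-wild triangular algebra is non-negative on non-negative vectors \cite{Pe}.
\end{itemize}

\begin{theorem}\label{thm:type}
Let $A$ be a block of $\TL_\bmu$, or more generally of the endomorphism algebra of any tilting module. Then $A$ has finite type iff all its labels have generation at most one. It is tame iff its Cartan matrix $(|\supp m\cap\supp m'|)_{m,m'}$ is, up to ordering, one of
\[
\begin{pmatrix}4\end{pmatrix},\qquad
\begin{pmatrix}4&2\\2&2\end{pmatrix},\qquad
\begin{pmatrix}4&2&2\\2&2&1\\2&1&2\end{pmatrix}.
\]
In all other cases it is wild.
\end{theorem}

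\begin{proof}
Take $A$ basic, so that its vertices form a connected set of indecomposable tilting modules. While they all have the form $Q_a\otimes X^\Fr$, with one value of $a$ and one parity of $X$, remove $Q_a$ using Lemma~\ref{lem:hom}(i). We reach $A\simeq D^{\otimes g}\otimes C$.

Either $C=k$, or the vertices of $C$ are the $\widehat X$ for $X$ in a non-empty set $\mathcal X$, possibly together with the foot. In the second case, the foot is present or $\mathcal X$ contains both parities. As vertices of $A$, the foot has generation $g$ and $\widehat X$ has generation $g+1+\gen(X)$.

{\bf Step 1} {\it If all generations are at most one, then $A$ has finite type.}
If $C=k$, then $A$ is $k$ or $D$. Otherwise $g=0$ and all members of $\mathcal X$ are Eve. By Lemma~\ref{lem:hom} their weights are consecutive, and either there are at least two of them or $\mathcal X=\{\one\}$. Two consecutive Eve weights for $\SL_2$ are both less than $p$. By (R1) we may enlarge the set of vertices, and so assume that the foot is present and that $\mathcal X=\{T(0),\ldots,T(c)\}$ with $c<p$.

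Number the vertices $0,\ldots,c+1$ in order of weight. The Hom spaces between distinct vertices are one-dimensional for neighbours and zero otherwise. Vertex $0$ has endomorphism ring $k$. For $j>0$, the path $j\to j-1\to j$ spans the radical at $j$, by (T2). So $A$ is special biserial on a doubled line. Each path $j\to j+1\to j$ is either zero or a non-zero multiple of $j\to j-1\to j$, and so occurs in no string. A string therefore descends and then ascends, and there are only finitely many. Apply (R2).

{\bf Step 2} {\it Wildness from the quiver.}
A vertex of generation at least three has a wild endomorphism ring. So assume from now on that the largest generation is two, attained at a vertex $B$. Then $\End(B)\simeq D\otimes D$, and $A$ has infinite type.

Let $B'$ be adjacent to $B$, and suppose that all composites $B\to B'\to B$ lie in $\rad^2\End(B)$. Then the quiver of $\End(B\oplus B')$ has two loops at $B$ and a further arrow leaving $B$. So $A$ is wild by (R1). This applies whenever $\dim\Hom(B,B')=1$, because the composites then lie in the socle of $\End(B)$.

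{\bf Step 3} {\it If $B$ has a neighbour $B'$ of generation two, then $A$ is wild.}
We first claim that $\dim\Hom(B,B')\le2$, and that
\[
\End(B)=k[x,z]/(x^2,z^2),\qquad\End(B')=k[x',z']/(x'^2,z'^2),
\]
where $z,z'$ annihilate the maps between $B$ and $B'$, and the composites of such maps lie in $(z)$ or $(z')$.

If $g=1$, or if $g=0$ and the two members of $\mathcal X$ have equal parity, then $\End(B\oplus B')\simeq D\otimes C'$, where $C'$ has Cartan matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Take $x,x'$ from $D$ and $z,z'$ from $C'$.

Otherwise $B=\widehat X$ and $B'=\widehat Y$, with $X,Y$ of generation one and opposite parities, and we use Lemma~\ref{lem:compose}. If $\dim\Hom(V\otimes X,Y)$ exceeded two, then the two supports would consist of four consecutive integers. The highest weights of $X$ and $Y$ would then be consecutive and both divisible by $p$, which is impossible. This proves the claim.

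By Step 2 we may assume that the dimension is two, and that generic maps $\alpha:B\to B'$ and $\beta:B'\to B$ have $\beta\alpha\notin\rad^2\End(B)$ and $\alpha\beta\notin\rad^2\End(B')$. Then $\beta\alpha x\ne0$ and $x'\alpha\beta\ne0$. So $\{\alpha,\alpha x\}$ and $\{\beta,x\beta\}$ are bases of the two Hom spaces. As $x'$ is nilpotent, we can rescale it so that $x'\alpha=\alpha x$. Likewise $\beta x'=\kappa x\beta$ for some scalar $\kappa$, and composing with $\alpha$ gives $\kappa=1$. Also $\alpha\beta\alpha=0=\beta\alpha\beta$. Comparing dimensions, we get $\End(B\oplus B')\simeq D\otimes N$, where $N$ is the oriented two-cycle modulo paths of length three.

This algebra has a Galois covering with vertex set $\mathbb Z^2$, in which squares commute, and horizontal paths of length two and vertical paths of length three vanish. Consider the following vertices and dimension vector:
\[
\begin{array}{ccccccccc}
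(0,0)&(1,1)&(0,1)&(1,0)&(0,2)&(-1,2)&(1,-1)&(2,-1)&(2,-2)\\ \hline
4&4&6&6&4&2&4&2&1
\end{array}
\]
Their full subcategory is a commutative square with an arm of length two at $(0,1)$, an arm of length three at $(1,0)$, and no other relation. Its Tits form takes the value $145-162+16=-1$. So $A$ is wild by (R4) and (R1).

{\bf Step 4} {\it The remaining algebras.}
By Steps 2 and 3, either $A$ is wild or every neighbour of $B$ has generation one and support inside that of $B$. Assume the latter. This holds in particular for the three listed Cartan matrices. By connectedness, every other vertex is then a neighbour of $B$.

We show that the other vertices can be indexed as $B_j$, with $j$ in a subset of $\{1,2\}$, so that
\begin{equation}\label{eq:tame}
\End(B)=k[x_1,x_2]/(x_1^2,x_2^2),\qquad u_jv_j=x_j,\qquad v_ju_j=0
\end{equation}
for some maps $u_j:B_j\to B$ and $v_j:B\to B_j$.

If $g=2$, there are no other vertices. If $g=1$, then $C$ consists of the foot and one further vertex, and (T2) supplies $u_2$ and $v_2$.

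Let $g=0$. There is no foot, $B=\widehat Y$ with $Y=T(y)$ of generation one, and the other members of $\mathcal X$ are Eve. Let $x$ span $\rad\End(Y)$ and put $x_2=1\otimes x$. Some $X\in\mathcal X$ has parity opposite to $Y$. The equality $\dim\Hom(V\otimes X,Y)=2$ forces
\[
X=T(y-1),\qquad\supp y=\{y,y-2\},\qquad Y=V\otimes X.
\]
Put $B_1=\widehat X$. The only possible further member of $\mathcal X$ is $T(y-2)$. If it is present, it gives $B_2$, with $u_2,v_2$ from (T2) and $\dim\Hom(B_1,B_2)=1$. So in every case the Cartan matrix is one of those listed.

It remains to find $u_1$ and $v_1$. Since $p\mid y$, we have $y-1\notin\supp(y+1)$. Hence $X$ occurs twice as a summand of $V\otimes Y$, and composition gives a perfect pairing between the two-dimensional spaces $\Hom(V\otimes Y,X)$ and $\Hom(X,V\otimes Y)$.

Let $u:V\otimes X\to Y$ be the identity, and choose a non-zero $v:V\otimes Y\to X$ with $v\circ u^\vee=0$. By Lemma~\ref{lem:compose}, $\hat v\hat u=0$ and $\hat vx_2\hat u\ne0$. The latter implies $v^\vee x=(v(1\otimes x))^\vee\ne0$, so $v^\vee\in\End(Y)$ is invertible. Thus $u_1=\hat u$, $v_1=\hat v$ and $x_1=z\otimes v^\vee$ satisfy \eqref{eq:tame}.

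{\bf Step 5} {\it These algebras are tame.}
Let $A_1$ be the subalgebra generated by the vertex idempotents, $\End(B)$, and the $u_j,v_j$. Since $x_1x_2\ne0$, the elements $x_{3-j}u_j$, $v_jx_{3-j}$ and $v_{3-j}u_j$ are non-zero whenever they are defined. So $A_1$ contains all maps between distinct vertices. It follows that $A=A_1\oplus\bigoplus_jk\epsilon_j$, where $\epsilon_j$ spans $\rad\End(B_j)$ and the sum is over those $j$ with $\epsilon_j\notin A_1$.

Replace each such basis vector $\epsilon_j$ by $t\epsilon_j$ and let $t\to0$. This degenerates $A$ to the algebra obtained from $A_1$ by adjoining loops $\epsilon_j$ that annihilate the radical. At $B$, each index $j$ contributes either a loop $x_j$ or a pair of arrows $u_j,v_j$, and a path of length two through $B$ with a single index is zero. The only non-zero path of length two through $B_j$ is $u_jv_j$. So the degeneration is special biserial. By (R2), (R3) and Step 2, $A$ is tame.
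\end{proof}

\begin{example}
All three tame cases occur. For $\ell=p=2$, the compositions $(6)$, $(3,1,1,1)$ and $(1^6)$ have label sets $\{6\}$, $\{6,4\}$ and $\{6,4,2\}$. The supports of $6$, $4$ and $2$ are $\{6,4,2,0\}$, $\{4,2\}$ and $\{2,0\}$, which gives the three matrices in turn.
\end{example}

\section{Further Work}\label{sec:further}

We used only the degree of each polynomial $f_x$ and whether its constant term vanishes. By \eqref{eq:step}, the full list of coefficients determines the dimensions of the irreducible modules. We have not sought a closed form for these dimensions.

Spencer \cite[Section 11]{Sp} proposes studying the analogous truncations of web algebras. Donkin's formula remains available there in large characteristic, but our argument also needs the positivity in Lemma~\ref{lem:carry}.

\begin{question}
For tensor products of tilting modules in higher rank, is the set of indecomposable summands again controlled by a bounded number of extreme carries at each digit?
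\end{question}

\end{document}
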